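\documentclass[a4paper, 12pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\begin{document}
\title[The characterization of balance]{A short proof of the
characterization of balance between quantum Markov semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Duvenhage and Snyman showed that two quantum Markov semigroups are in
balance with respect to a coupling exactly when the map associated to the
coupling intertwines them, and that this can equally be tested on Hilbert
space level. A short self-contained proof is given. One elementary
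Radon--Nikodym lemma produces both that map and the dual dynamics, after
which all three conditions are seen to express the vanishing of the same
vectors. Complete positivity and normality of the map, and transitivity of
balance, are derived as well.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Balance is a relation between state preserving quantum Markov semigroups,
introduced by Duvenhage and Snyman \cite{DS} to extend quantum detailed
balance. It is defined by an identity involving a coupling $\omega$ of the
two invariant states. The central theorem of the theory,
\cite[Theorem 4.1]{DS}, says that this identity holds if and only if a map
$E_\omega$ between the two algebras intertwines the dynamics, and if and
only if a certain restricted projection intertwines the corresponding
Hilbert space contractions. Our purpose is to give a simpler proof of this
theorem, including the construction of the objects appearing in it.

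The theorem has antecedents in the theory of noncommutative joinings, where
the dynamics is given by automorphisms; see \cite{D1} and especially
\cite[Section 4]{BCM}. Balance has since become an ingredient of quantum
optimal transport \cite{D2, DSS, DVZ}, and the theorem is quoted from
\cite{DS} for this purpose in \cite[Section 3]{D2}.

The proof in \cite{DS} rests on two separate constructions. The dual
dynamics is taken from the work of Accardi and Cecchini \cite{AC} and of
Albeverio and H{\o}egh-Krohn \cite{AH}. The map $E_\omega$ is obtained by
compressing the cyclic representation of $\omega$, showing that the
compression lies in a second representation of the target algebra, and
transferring it back. Four implications are then proved, each leading into
or out of the Hilbert space condition, with the help of the fact that the
dual dynamics is implemented by the adjoint contraction.

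Here the two constructions are instances of one lemma, whose proof takes a
few lines. No representation of the tensor product is needed for either.
The four implications are replaced by two identities, and no adjoint
contraction has to be identified. Complete positivity is used only to
ensure that the contractions in the statement exist.

The tools are classical. Lemma \ref{lem} is the Radon--Nikodym theorem with
derivative in the commutant \cite[Lemma 1, p.~53]{Di}, with a linear
parameter added. Using it to obtain duals is the idea of
\cite[Proposition 3.1]{AC}, and using it to pass from states on a tensor
product to completely positive maps goes back to Lance and Effros--Lance
\cite{La, EL}. The formula which we take as the definition of $E_\omega$ is
derived in \cite[Proposition 3.4]{DS}, and a computation like
Eq.~(\ref{move}) below is applied to composed couplings in
\cite[Proposition 5.3]{DS}. Our contribution is the arrangement of these
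ideas into a shorter complete proof. None of the results just mentioned is
assumed.

Section \ref{secDef} contains the definitions, and Section \ref{secLem} the
lemma with its two applications. The theorem is stated and proved in
Section \ref{secChar}. In Section \ref{secTrans} we recover the other main
properties of $E_\omega$, along with transitivity of balance. The last
section records what else the proof yields.

\section{Systems, couplings and balance}\label{secDef}

We recall the setting of \cite{DS}. Inner products are linear in the second
variable, and u.c.p.\ stands for unital completely positive.

\begin{definition}
A \emph{system} is a triple $\mathbf{A}=(A,\alpha,\mu)$, where $A$ is a von
Neumann algebra, $\mu$ is a faithful normal state on $A$, and
$\alpha:A\to A$ is a u.c.p.\ map with $\mu\circ\alpha=\mu$.
\end{definition}

We let $A$ act on the GNS space $G_\mu$ of $\mu$, so that
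$\mu(a)=\ip{\Lambda_\mu}{a\Lambda_\mu}$ for a vector $\Lambda_\mu$ which is
cyclic and separating for $A$, and hence also for the commutant $A'$. The
state given by this vector on $A'$ is written $\mu'$. Corresponding notation
is used for a second system $\mathbf{B}=(B,\beta,\nu)$.

The \emph{dual} of a positive linear map $\eta:A\to B$ with
$\nu\circ\eta=\mu$ is the map $\eta':B'\to A'$ determined by
\begin{equation}\label{dual}
\ip{\Lambda_\mu}{a\,\eta'(b')\Lambda_\mu}
=\ip{\Lambda_\nu}{\eta(a)b'\Lambda_\nu}
\qquad(a\in A,\ b'\in B').
\end{equation}
Its existence and uniqueness are proved in Corollary \ref{cor}. In
particular, $\beta$ has a dual $\beta':B'\to B'$.

\begin{definition}
A \emph{coupling} of $\mu$ and $\nu$ is a linear functional $\omega$ on the
algebraic tensor product $A\odot B'$ such that $\omega(z^*z)\geq0$ for all
$z\in A\odot B'$, and
\[
\omega(a\otimes1)=\mu(a),\qquad\omega(1\otimes b')=\nu'(b')
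\qquad(a\in A,\ b'\in B').
\]
We write $\mathbf{A}\omega\mathbf{B}$, and say that $\mathbf{A}$ and
$\mathbf{B}$ are in \emph{balance} with respect to $\omega$, when
\[
\omega(\alpha(a)\otimes b')=\omega(a\otimes\beta'(b'))
\qquad(a\in A,\ b'\in B').
\]
\end{definition}

For semigroups $(\alpha_t)$ and $(\beta_t)$, balance means that this holds
for each $t$. It is therefore enough to treat a single pair of maps.

\section{Positive maps from bilinear forms}\label{secLem}

This section constructs $E_\omega$ and the dual by one argument.

\begin{lemma}\label{lem}
Let $M$ and $N$ be von Neumann algebras, with $N$ acting on a Hilbert space
with cyclic vector $\Lambda$. Let $f:M\times N\to\mathbb{C}$ be bilinear,
with $f(m,n)\geq0$ whenever $m,n\geq0$, and with
$f(1,n)=\ip{\Lambda}{n\Lambda}$ for all $n\in N$. Then there is exactly one
map $F:M\to N'$ such that
\begin{equation}\label{F1}
f(m,n)=\ip{\Lambda}{F(m)n\Lambda}\qquad(m\in M,\ n\in N).
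\end{equation}
It is linear, positive and unital.
\end{lemma}

\begin{proof}
For $m\geq0$, the sesquilinear form $(x,y)\mapsto f(m,x^*y)$ on $N$
satisfies
\[
0\leq f(m,x^*x)\leq\|m\|f(1,x^*x)=\|m\|\,\|x\Lambda\|^2.
\]
By the Cauchy--Schwarz inequality,
$|f(m,x^*y)|\leq\|m\|\,\|x\Lambda\|\,\|y\Lambda\|$. As $N\Lambda$ is dense,
the Riesz theorem gives a bounded positive operator $F(m)$ with
\begin{equation}\label{F2}
\ip{x\Lambda}{F(m)y\Lambda}=f(m,x^*y)\qquad(x,y\in N).
\end{equation}
Taking linear combinations, we get a bounded operator satisfying
Eq.~(\ref{F2}) for every $m\in M$. It is unique, so $F$ is linear and
$F(1)=1$. For $n\in N$,
\[
\ip{x\Lambda}{F(m)ny\Lambda}=f(m,x^*ny)=\ip{n^*x\Lambda}{F(m)y\Lambda},
\]
so $F(m)\in N'$. Finally, for maps into $N'$, Eqs.~(\ref{F1}) and
(\ref{F2}) are equivalent.
\end{proof}

\begin{corollary}\label{cor}
(a) For every coupling $\omega$ of $\mu$ and $\nu$ there is exactly one map
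$E_\omega:A\to B$ such that
\begin{equation}\label{E}
\omega(a\otimes b')=\ip{\Lambda_\nu}{E_\omega(a)b'\Lambda_\nu}
\qquad(a\in A,\ b'\in B').
\end{equation}

(b) Every positive linear $\eta:A\to B$ with $\nu\circ\eta=\mu$ has exactly
one dual $\eta':B'\to A'$.

Both $E_\omega$ and $\eta'$ are linear, positive and unital.
\end{corollary}

\begin{proof}
For (a), take $M=A$, $N=B'$ and $f(a,b')=\omega(a\otimes b')$, and note that
$N'=B$. If $a,b'\geq0$, then $f(a,b')\geq0$, since $a\otimes b'$ is the
square of the self-adjoint element $a^{1/2}\otimes(b')^{1/2}$.

For (b), take $M=B'$, $N=A$ and
$f(b',a)=\ip{\Lambda_\nu}{\eta(a)b'\Lambda_\nu}$, so that $f(1,a)=\mu(a)$.
If $a,b'\geq0$, then $f(b',a)\geq0$, since $\eta(a)$ and $b'$ are commuting
positive operators.
\end{proof}

\section{The characterization of balance}\label{secChar}

We now prove the theorem, after introducing the operators which occur in its
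third condition.

Let $H_\omega$ be the Hilbert space obtained from $A\odot B'$ by separation
and completion for the form $\ip{[z]}{[w]}=\omega(z^*w)$. Because $\omega$
is a coupling,
\[
u_\mu a\Lambda_\mu:=[a\otimes1]\quad\text{and}\quad
u_\nu b'\Lambda_\nu:=[1\otimes b']
\]
extend to unitaries from $G_\mu$ and $G_\nu$ onto closed subspaces $H_\mu$
and $H_\nu$ of $H_\omega$. Let $P_\nu$ be the projection of $H_\omega$ onto
$H_\nu$, and put $P_\omega:=P_\nu|_{H_\mu}$. Any u.c.p.\ map $\eta$ obeys the
Schwarz inequality $\eta(a)^*\eta(a)\leq\eta(a^*a)$
\cite[Proposition 3.3]{Pa}. Together with the invariance of the states, this
shows that
\[
Uu_\mu a\Lambda_\mu:=u_\mu\alpha(a)\Lambda_\mu\quad\text{and}\quad
Vu_\nu b\Lambda_\nu:=u_\nu\beta(b)\Lambda_\nu
\]
for $a\in A$ and $b\in B$, define contractions $U$ on $H_\mu$ and $V$ on
$H_\nu$.

\begin{theorem}[{\cite[Theorem 4.1]{DS}}]\label{main}
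Let $\mathbf{A}$ and $\mathbf{B}$ be systems and $\omega$ a coupling of
$\mu$ and $\nu$. The following are equivalent:

(a) $\mathbf{A}\omega\mathbf{B}$.

(b) $E_\omega\circ\alpha=\beta\circ E_\omega$.

(c) $P_\omega U=VP_\omega$.
\end{theorem}

\begin{proof}
Put $D:=E_\omega\circ\alpha-\beta\circ E_\omega:A\to B$, and let $a\in A$
and $b'\in B'$. By Eq.~(\ref{E}), and Eq.~(\ref{dual}) for $\beta$,
\begin{equation}\label{move}
\omega(a\otimes\beta'(b'))
=\ip{\Lambda_\nu}{E_\omega(a)\beta'(b')\Lambda_\nu}
=\ip{\Lambda_\nu}{\beta(E_\omega(a))b'\Lambda_\nu}.
\end{equation}
Subtracting this from Eq.~(\ref{E}) for $\alpha(a)$ gives
\begin{equation}\label{id1}
\omega(\alpha(a)\otimes b')-\omega(a\otimes\beta'(b'))
=\ip{b'^*\Lambda_\nu}{D(a)\Lambda_\nu}.
\end{equation}
Next, $P_\omega u_\mu a\Lambda_\mu=u_\nu E_\omega(a)\Lambda_\nu$, since both
vectors lie in $H_\nu$ and each has inner product $\omega(a\otimes b')$ with
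$u_\nu b'^*\Lambda_\nu$ (placed in the first slot). Hence
\begin{equation}\label{id2}
(P_\omega U-VP_\omega)u_\mu a\Lambda_\mu=u_\nu D(a)\Lambda_\nu.
\end{equation}
Each of the three conditions is now equivalent to $D(a)\Lambda_\nu=0$ for
all $a\in A$. For (a) this follows from Eq.~(\ref{id1}) and the density of
$B'\Lambda_\nu$, for (b) from $\Lambda_\nu$ being separating for $B$, and
for (c) from Eq.~(\ref{id2}) and the density of $A\Lambda_\mu$.
\end{proof}

\begin{remark}
The objects in the theorem are exactly those of \cite{DS}. For $P_\omega$,
$U$ and $V$ this is just a matter of notation, the vectors
$u_\mu a\Lambda_\mu$ and $u_\nu b\Lambda_\nu$ being written there as
$\pi_\mu(a)\Omega_\mu$ and $\pi_\nu(b)\Omega_\nu$. The operator
$E_\omega(a)$ is defined there as $u_\nu^*P_\nu\pi_\omega(a\otimes1)u_\nu$,
where $\pi_\omega(z)[w]=[zw]$. For $x,y\in B'$,
\[
\ip{x\Lambda_\nu}{u_\nu^*P_\nu\pi_\omega(a\otimes1)u_\nu y\Lambda_\nu}
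=\ip{[1\otimes x]}{[a\otimes y]}=\omega(a\otimes x^*y),
\]
so by Eq.~(\ref{F2}) it coincides with our $E_\omega(a)$.
\end{remark}

\section{Complete positivity and transitivity of balance}\label{secTrans}

The proof of Theorem \ref{main} is complete. To show that the other
principal results of \cite{DS} are still available by this route, we derive
its Theorem 3.2, Proposition 3.9 and Theorem 5.1, as well as the fact that
the dual of a system is a system.

\begin{proposition}\label{prop}
The assignment $\omega\mapsto E_\omega$ is a bijection from the couplings of
$\mu$ and $\nu$ onto the u.c.p.\ maps $E:A\to B$ with $\nu\circ E=\mu$. Every
such $E$ is normal and has norm one, and its dual is u.c.p.\ with
$\mu'\circ E'=\nu'$.
\end{proposition}

\begin{proof}
For any linear $E:A\to B$, define a linear functional on $A\odot B'$ by
$\omega_E(a\otimes b'):=\ip{\Lambda_\nu}{E(a)b'\Lambda_\nu}$. If
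$z=\sum_{i=1}^k a_i\otimes x_i$, then
\[
\omega_E(z^*z)=\sum_{i,j=1}^k\ip{x_i\Lambda_\nu}{E(a_i^*a_j)x_j\Lambda_\nu}.
\]
Now $B'\Lambda_\nu$ is dense, and each positive element $c^*c$ of $M_k(A)$
is a sum of matrices of the form $[a_i^*a_j]$, one for each row of $c$. So
$\omega_E$ is positive if and only if $E$ is completely positive. The two
marginal conditions on $\omega_E$ amount to $\nu\circ E=\mu$ and $E(1)=1$.
With Corollary \ref{cor}(a), this establishes the bijection.

Let $E$ be u.c.p.\ with $\nu\circ E=\mu$. It has norm one by unitality and
the Schwarz inequality. The functional
$b'\otimes a\mapsto\omega_E(a\otimes b')$ is a coupling of $\nu'$ and
$\mu'$, whose associated map is $E'$ by Eq.~(\ref{dual}). The first part of
the proof therefore shows that $E'$ is u.c.p.\ and $\mu'\circ E'=\nu'$.

For $x,y\in B'$ put $\varphi_{x,y}(b):=\ip{x\Lambda_\nu}{by\Lambda_\nu}$.
These functionals span a norm dense subspace of the predual $B_*$, and
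\[
\varphi_{x,y}(E(a))=\ip{\Lambda_\mu}{aE'(x^*y)\Lambda_\mu}
\]
is normal as a function of $a$. Since $E$ is bounded and $A_*$ is norm
closed in $A^*$, we get $\varphi\circ E\in A_*$ for all $\varphi\in B_*$.
Thus $E$ is normal.
\end{proof}

Let $\mathbf{C}=(C,\gamma,\xi)$ be a third system and $\psi$ a coupling of
$\nu$ and $\xi$. By Proposition \ref{prop} there is a unique coupling
$\omega\circ\psi$ of $\mu$ and $\xi$ with
$E_{\omega\circ\psi}=E_\psi\circ E_\omega$. Transitivity then follows just
as in \cite{DS}.

\begin{corollary}
The relations $\mathbf{A}\omega\mathbf{B}$ and $\mathbf{B}\psi\mathbf{C}$
together imply $\mathbf{A}(\omega\circ\psi)\mathbf{C}$.
\end{corollary}

\begin{proof}
Theorem \ref{main} gives
$E_\psi\circ E_\omega\circ\alpha=E_\psi\circ\beta\circ E_\omega
=\gamma\circ E_\psi\circ E_\omega$, which is condition (b) for
$\omega\circ\psi$.
\end{proof}

\section{Further remarks}

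The proof of the equivalence of (a) and (b) in Theorem \ref{main} uses no
property of the map $\alpha:A\to A$, and of $\beta$ only that it is linear,
positive and $\nu$-preserving. It therefore applies unchanged to the merely
positive dynamics allowed in \cite{DSS}. For such dynamics (c) remains
equivalent to the other two conditions whenever $U$ and $V$ are bounded.

The two identities also measure the failure of balance. From
Eqs.~(\ref{id1}) and (\ref{id2}),
\[
\|P_\omega U-VP_\omega\|
=\sup\left|\omega(\alpha(a)\otimes b')-\omega(a\otimes\beta'(b'))\right|,
\]
where the supremum is over $a\in A$ and $b'\in B'$ with $\mu(a^*a)\leq1$ and
$\nu'(b'b'^*)\leq1$. The equivalence of (a) and (c) is the case in which
both sides vanish.

\end{document}
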